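\documentclass[11pt]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{que}[thm]{Question}

\DeclareMathOperator{\disp}{disp}

\begin{document}

\title{Torsion-free uniform Kazhdan groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20F65, 20F67, 20F06}
\keywords{Kazhdan property (T), hyperbolic group, uniform Kazhdan constant, small cancellation}

\begin{abstract}
We give a short proof of the theorem of Osin and Sonkin on quotients of hyperbolic groups with property (U). It needs neither Burnside relations nor graded diagrams, and the uniform Kazhdan groups it produces are torsion-free.
\end{abstract}

\maketitle

\section{Introduction}

A group $G$ with a finite generating set $X$ has \emph{property (U)} if, for some constant $C$, each generating set $Y$ of $G$ satisfies
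$$\max_{x\in X}|t^{-1}xt|_Y\le C$$
for a suitable $t\in G$. Here $|\cdot|_Y$ denotes word length. This notion is due to Osin and Sonkin \cite{OS}, whose main theorem provides an infinite quotient with property (U) for each non-elementary torsion-free hyperbolic group. We give a simpler proof of their theorem, in the following stronger form.

\begin{thm}\label{U}
Let $H$ be a non-elementary torsion-free hyperbolic group generated by a finite set $X$. There are a non-abelian torsion-free quotient $G$ of $H$ and a constant $C$ with the following property. If $u,v\in G$ do not commute, then for some $t\in G$ all the elements $t^{-1}xt$, $x\in X$, are words of length at most $C$ in $u^{\pm1},v^{\pm1}$. In particular, $G$ is infinite and has property (U).
\end{thm}

The interest of property (U) comes from Kazhdan constants. For a finite generating set $S$ of $G$, put
$$\varkappa(G,S)=\inf_{\varphi,\,\xi}\ \max_{s\in S}\|\varphi(s)\xi-\xi\|,\qquad \varkappa(G)=\inf_S\varkappa(G,S),$$
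where $\varphi$ ranges over unitary representations without non-zero invariant vectors and $\xi$ over unit vectors. Property (T) means that $\varkappa(G,S)>0$, and Lubotzky \cite{Lub} asked if it forces $\varkappa(G)>0$. The first counterexamples are due to Gelander and \.Zuk \cite{GZ}. In fact $\varkappa$ vanishes for all infinite hyperbolic groups \cite{Osin} and all infinite finitely generated linear groups \cite{LY}. Osin and Sonkin obtained the first infinite groups with $\varkappa(G)>0$ by combining (T) with (U). Their examples have finite exponent, whereas Theorem \ref{U} gives the following.

\begin{cor}\label{ut}
There is a finitely generated infinite torsion-free group $G$ with $\varkappa(G)>0$.
\end{cor}

The proof in \cite{OS} rests on Semenov's thesis \cite{Sem}, which uses Ol'shanskii's graded diagrams \cite{Ols} to construct and analyse periodic quotients of hyperbolic groups with cyclic proper subgroups. We quote nothing about infinitely presented groups. Besides general facts of hyperbolic geometry, we use only the small cancellation theorem of Delzant and Gromov \cite{DG}, which describes a single quotient by finitely many relations. At each step we express the generators through every non-commuting pair of roughly unit size, and then shrink the metric. An arbitrary pair $u,v$ eventually becomes very small. Just before it does, words of bounded length in $u,v$ form a pair of unit size.

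Several ideas are borrowed. Relations expressing the generators through a pair of elements go back to Ol'shanskii \cite{Ols} and are also the basis of \cite{OS}. Repeatedly rescaling and coning off, while preserving a condition like (A2) below, is the approach of \cite{DG,Cou} to the Burnside problem. Coulon, Fournier-Facio and Ho \cite{CFH} use cone-offs with relators that are not proper powers to build torsion-free Tarski monsters. Lemmas \ref{long} and \ref{lift} are variants of statements in \cite{Cou,CFH}. Studying a finite set at the last step before it becomes small follows Coulon and Steenbock \cite{CS}. Our contribution is to show that one family of relators of bounded length handles all pairs of unit size at once (Lemma \ref{pieces}), and that these relations alone imply (U).

All proper subgroups of our groups are abelian, and the construction does not address the following question from \cite{OS}.

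\begin{que}
Can an infinite group with $\varkappa(G)>0$ be residually finite?
\end{que}

\section{The small cancellation construction}

By a \emph{$\delta$-hyperbolic space} we mean a proper geodesic metric space $(Z,d)$ whose Gromov products satisfy $(x|z)_w\ge\min\{(x|y)_w,(y|z)_w\}-\delta$. An action is \emph{geometric} if it is isometric, proper and cocompact. For an isometry $g$ and a finite set $S$ of isometries, put
$$\ell(g)=\lim_{q\to\infty}\frac{d(z,g^qz)}{q},\qquad \disp(S)=\inf_{z\in Z}\max_{s\in S}d(z,sz).$$
Then $d(z,g^qz)\ge q\ell(g)$ and $\disp(S^q)\le q\disp(S)$. If $\ell(g)>0$, an \emph{axis} of $g$ is any geodesic line from its repelling to its attracting fixed point at infinity.

We use four general facts. The first three are classical (see \cite{CDP,GH}), and the fourth follows at once from \cite[Theorem 1.4]{BF}.

\begin{itemize}
\item[(H1)] In a torsion-free hyperbolic group, the centralizer $E(g)$ of an element $g\ne1$ is infinite cyclic and malnormal. Hence commutation is transitive on non-trivial elements, roots are unique, and $g$ commutes with $hgh^{-1}$ only if $h\in E(g)$.

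\item[(H2)] Geodesics $[x,y]$ and $[x,z]$ stay $4\delta$-close up to time $(y|z)_x$. Cutting a quadrilateral by a diagonal gives the following. Let $\gamma,\gamma'$ be geodesic segments, parametrized from $0$, whose corresponding endpoints are at most $s$ apart, and let $T$ be the length of $\gamma'$. Then there is $\tau\in[-s,s]$ with $d(\gamma'(t),\gamma(t+\tau))\le8\delta$ for all $t\in[s,T-s]$. In particular, an isometry moving both ends of a segment by at most $s$ moves all its points by at most $3s+8\delta$.

\item[(H3)] For each $P$ there is $P'=P'(P,\delta)$ with the following property. If $(z_{i-1}|z_{i+1})_{z_i}\le P$ and $d(z_i,z_{i+1})\ge P'$ for all $i\in\mathbb Z$, then the broken line through the points $z_i$ is a quasi-geodesic. For any geodesic line $\gamma$ with the same ends and direction, there is an increasing sequence $(t_i)$ with $d(z_i,\gamma(t_i))\le P'$.

\item[(H4)] There is $L=L(\delta)$ such that, whenever $1\in S$ and $\disp(S)\ge L$, some $a\in S^2$ has $\ell(a)\ge1$.
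\end{itemize}

Next we recall the cone-off, following \cite[Sections 4--6]{Cou}. Let $G$ act geometrically on an $\eta$-hyperbolic space $Z$. Let $\mathcal R$ be a union of finitely many conjugacy classes of elements of infinite order, and let $K=\langle\mathcal R\rangle$. Each subgroup $\langle r\rangle$, $r\in\mathcal R$, has a \emph{cylinder}. This is a canonical $r$-invariant strongly quasi-convex subset of $Z$, and it lies within a universal multiple of $\eta$ of any axis of $r$. Let $\Delta(r,r')$ be the diameter of the intersection of the $5\eta$-neighborhoods of the cylinders of $r$ and $r'$.

The \emph{cone-off} $(\dot Z,\dot d)$ is obtained from $Z$ by attaching, for each subgroup $\langle r\rangle$, a hyperbolic cone of radius $\rho$ along its cylinder. It is a length space on which $G$ acts by isometries. Every point of $\dot Z$ is within $\rho$ of $Z$, and a path can leave a cone only through $Z$. For pairs of points of $Z$ we have
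\begin{equation}\label{cone}
\dot d\le d,\qquad\text{and}\qquad d\le\pi\sinh(\dot d/2)\quad\text{if }\dot d<2\rho .
\end{equation}
The quotient $\bar Z=\dot Z/K$ is metrized by the infimum of distances between preimages.

The following is the theorem of Delzant and Gromov in Coulon's form. See \cite[Section 6]{Cou}, in particular Proposition 6.7, together with \cite[Corollary 3.12]{Cou}.

\begin{thm}\label{SC}
There is an absolute constant $\delta\ge1$ such that for every sufficiently large $\rho$ there is $\varepsilon=\varepsilon(\rho)>0$ with the following property. Suppose that $\eta\le\varepsilon$, that $\ell(r)\ge1/\varepsilon$ for all $r\in\mathcal R$, and that $\Delta(r,r')\le\varepsilon$ for all $r,r'\in\mathcal R$ with $r'\ne r^{\pm1}$. Then:
\begin{enumerate}
\item[(a)] $\bar Z$ is a proper geodesic $\delta$-hyperbolic space on which $\bar G=G/K$ acts geometrically;
\item[(b)] $\dot d(z,gz)\ge\rho/5$ for all $z\in Z$ and $g\in K\setminus\{1\}$.
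\end{enumerate}
\end{thm}

From now on $\delta$ is this constant. We fix $L>48\delta$ as in (H4), and then
$$M=\pi\sinh(2L),\qquad A=32M,\qquad \rho\ge15A,$$
with $\rho$ large enough for Theorem \ref{SC}. All these constants are absolute.

Let $G=\langle x_1,\dots,x_m\rangle$ be a torsion-free group with $[x_1,x_2]\ne1$, acting geometrically on a $\delta$-hyperbolic space $Z$ with a base point $o$. We call $(G,Z,o)$ \emph{admissible} if, in addition:
\begin{itemize}
\item[(A1)] each $x_j$ moves $o$ by at most $1$, and every point of $Z$ is within $2\rho$ of the orbit $Go$;
\item[(A2)] if $d(z,z')=A$ and $g,h\in G$ move both $z$ and $z'$ by less than $L$, then $g$ and $h$ commute.
\end{itemize}
The rest of this section turns one admissible triple into another. We first extend (A2) to all scales. The proof uses neither (A1) nor the value of $A$.

\begin{lem}\label{long}
If $g,h\in G$ move both $z$ and $z'$ by at most $s$, and $d(z,z')\ge A+14s$, then $g$ and $h$ commute.
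\end{lem}

\begin{proof}
Let $\gamma\colon[0,T]\to Z$ be a geodesic from $z$ to $z'$. By (H2), for $f\in\{g,h\}$ there is $\tau_f\in[-s,s]$ such that
$$d\big(f^{\pm1}\gamma(t),\gamma(t\pm\tau_f)\big)\le8\delta\qquad\text{for }t\in[2s,T-2s].$$
The words $w=[g,h]$, $gwg^{-1}$ and $hwh^{-1}$ have at most six letters and zero exponent sums. Hence they move $\gamma(7s)$ and $\gamma(7s+A)$ by at most $48\delta<L$, and so commute by (A2). If $w\ne1$, then (H1) puts $g$ and $h$ in the cyclic group $E(w)$, which is absurd.
\end{proof}

We now define the relations. Consider all non-commuting pairs $(a,b)$ in $G$ such that
\begin{equation}\label{unit}
\ell(a)\ge1,\qquad \disp(\{a,b\})<4L .
\end{equation}
Let $\mathcal P$ contain one representative of each class of such pairs under simultaneous conjugation. By (A1) we can choose representatives that move $o$ by at most $4L+4\rho$, so $\mathcal P$ is finite. For $(a,b)\in\mathcal P$ and $1\le j\le m$, put $c_j=x_j$ if $x_j\notin E(a)$, and $c_j=x_jb$ otherwise. Thus $b,c_j\notin E(a)$, and $a,b,c_j$ move $o$ by at most $5\rho$. Given a large integer $n$, write
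$$W_k(a,b,c)=a^{k^2}\,b\,a^{(k+1)^2}\,b\cdots b\,a^{(k+n-1)^2}\,c .$$
Let $\mathcal R$ consist of all conjugates of the elements
\begin{equation}\label{rel}
W_{jn}(a,b,c_j)\quad\text{and}\quad W_{1-n-jn}(a^{-1},b^{-1},c_j^{-1}),
\end{equation}
where $(a,b)\in\mathcal P$ and $1\le j\le m$. The second element is conjugate to the inverse of the first, so $\mathcal R=\mathcal R^{-1}$.

\begin{lem}\label{pieces}
There are $B$ and $n_0$, depending only on $m$, such that for $n\ge n_0$ and all $r,r'\in\mathcal R$:
\begin{enumerate}
\item[(a)] $\ell(r)\ge n^3/2$;
\item[(b)] $\Delta(r,r')\le Bn^2$ unless $r'=r^{\pm1}$;
\item[(c)] $E(r)=\langle r\rangle$.
\end{enumerate}
\end{lem}

\begin{proof}
All constants in this proof, including those in $O(\cdot)$, depend only on $m$, and $n$ is large compared with them.

\emph{Step 1: subdividing an axis.} Write $r=gW_k(a,b,c)g^{-1}$, where $W_k(a,b,c)$ is one of the expressions \eqref{rel}. For $i\in\mathbb Z$ let $k_i=k+(i\bmod n)$. Call $i$ \emph{exceptional} if $i\equiv-1\pmod n$; put $b_i=c$ in that case and $b_i=b$ otherwise. Define
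$$p_0=g,\qquad p_{i+1}=p_i\,a^{k_i^2}b_i\quad(i\in\mathbb Z),$$
so that $p_{i+n}=rp_i$. We call the sequence $(p_i,k_i)$ a \emph{chain} for $r$.

Put $z_i=p_io$ and $a_i=p_iap_i^{-1}$. Since $\ell(a)\ge1$ and $n\le|k_i|<(m+1)n$, we have $n^2-5\rho\le d(z_i,z_{i+1})=O(n^2)$. The pair $(a_i,a_{i+1})$ is conjugate to $(a,b_iab_i^{-1})$, so $a_i$ and $a_{i+1}$ do not commute, by (H1). The element $a_i$ moves $z_i$ and $z_{i+1}$ by at most $15\rho$, and hence moves all of $[z_i,z_{i+1}]$ by $O(1)$.

By (H2), both $a_{i-1}$ and $a_i$ move the initial part of $[z_i,z_{i+1}]$ of length $(z_{i-1}|z_{i+1})_{z_i}$ by $O(1)$. Lemma \ref{long} shows that this length is $O(1)$, so (H3) applies. Thus, for any axis $\gamma$ of $r$, there are numbers $t_i$ with
$$d(z_i,\gamma(t_i))=O(1),\qquad n^2/2\le t_{i+1}-t_i=O(n^2),$$
and $a_i$ moves $\gamma([t_i,t_{i+1}])$ by $O(1)$. As $r^qz_0=z_{qn}$, this proves (a).

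The next two steps prove the following claim.

\smallskip
\noindent\textbf{Claim.} \emph{There is a constant $B_1$ with the following property. Suppose that axes $\gamma,\gamma'$ of $r,r'$ satisfy $d(\gamma(t),\gamma'(t))\le8\delta$ on an interval $J$ of length $B_1n^2$. Then any chain for $r$ and any chain for $r'$ coincide up to a shift of indices. In particular, $r=r'$.}
\smallskip

\emph{Step 2: the subdivisions match.} We use primes for the data of the second chain. By Lemma \ref{long}, there is a constant $B_2$ such that $a_i$ commutes with $a'_l$ whenever $[t_i,t_{i+1}]\cap[t'_l,t'_{l+1}]\cap J$ has length at least $B_2$. If $[t_i-B_2,t_i+B_2]\subset J$, this interval must contain some $t'_l$. Indeed, otherwise a single $a'_l$ would commute with both $a_{i-1}$ and $a_i$, contrary to (H1). The same holds with the chains exchanged.

The gaps in both sequences exceed $3B_2$. So, after shifting the indices of the second chain, we have $|t_i-t'_i|\le B_2$ for all $t_i\in J$ at distance at least $2B_2$ from the ends of $J$. The gaps are also $O(n^2)$. Hence, if $B_1$ is large enough, $a_i$ commutes with $a_i'$ for twenty consecutive values of $i$. Each chain has at most one exceptional index among them, so five consecutive ones are exceptional for neither chain. Renumber both chains so that these are $0,1,\dots,4$.

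\emph{Step 3: recovering the relator.} For $1\le i\le4$ we have $p_i^{-1}a_ip_i=a$ and $p_i^{-1}a_{i-1}p_i=b^{-1}ab$, and likewise with primes. Therefore $f_i=p_i^{-1}p_i'$ satisfies
$$f_iE(a')f_i^{-1}=E(a),\qquad f_iE(b'^{-1}a'b')f_i^{-1}=E(b^{-1}ab).$$
By malnormality, $f_if_1^{-1}\in E(a)\cap E(b^{-1}ab)=\{1\}$. So $f_1,\dots,f_4$ are all equal to one element $f$. Put $\alpha=fa'f^{-1}$ and $\beta=fb'f^{-1}$. Computing $p_i^{-1}p_{i+1}$ from each chain gives
$$a^{k_i^2}\,b=\alpha^{(k_i')^2}\beta\qquad(i=1,2,3).$$
Dividing consecutive equations gives $a^{2k_i+1}=\alpha^{2k_i'+1}$ for $i=1,2$, and dividing once more gives $a^2=\alpha^2$. Hence $a=\alpha$, then $k_1=k_1'$, and then $b=\beta$.

The integer $k_1$ determines which of the two forms in \eqref{rel} is used, the value of $j$, and the position in the word. Since distinct pairs in $\mathcal P$ are not conjugate, we get $(a,b,c)=(a',b',c')$. Then $f$ commutes with $a$ and $b$, so $f=1$ and $p_1=p_1'$. Both chains obey the same recursion, and the claim follows.

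\emph{Step 4: conclusion.} Suppose that $\Delta(r,r')>(B_1+1)n^2$. Cylinders lie within $O(1)$ of axes. By (H2), after replacing $r'$ by its inverse if necessary and shifting the parameter of its axis, the hypothesis of the claim holds. This proves (b). If $h\in E(r)$, then $(hp_i,k_i)$ is another chain for $r$. By the claim, $(hp_0,k_0)=(p_e,k_e)$ for some $e$. Thus $n$ divides $e$ and $h=r^{e/n}$, which proves (c).
\end{proof}

Put $\lambda=n^{-5/2}$ and multiply the metric of $Z$ by $\lambda$. The rescaled space is $\lambda\delta$-hyperbolic, and the bounds in Lemma \ref{pieces}(a),(b) become $\sqrt n/2$ and $B/\sqrt n$. We fix $n$, \emph{depending only on $m$}, so large that $\lambda\le1/2$ and Theorem \ref{SC} applies to the rescaled space. Let $\dot Z$, $\bar Z$ and $\bar G=G/K$ be the resulting spaces and group, and let $\bar o$ be the image of $o$. On $Z$, the symbols $d$, $\ell$ and $\disp$ still refer to the original metric. The natural map $Z\to\bar Z$ is thus equivariant and $\lambda$-Lipschitz.

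\begin{lem}\label{lift}
\begin{enumerate}
\item[(a)] Let $F\subset\bar G$ be a finite set with $\disp(F)<L$. One can choose preimages $\sigma(g)\in G$ of the elements $g\in F$ so that $\disp(\sigma(F))\le M/\lambda$, and $\sigma(gh)=\sigma(g)\sigma(h)$ whenever $g,h,gh\in F$.
\item[(b)] The triple $(\bar G,\bar Z,\bar o)$ is admissible.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We may assume that $F$ contains a non-trivial element. Let $y\in\dot Z$ project to a point that $F$ moves by less than $L$. For each $g\in F$ choose a preimage $\sigma(g)$ moving $y$ by less than $L$.

There is a point $z\in Z$ with $\dot d(y,z)<L$. Indeed, if $y\notin Z$, then $y$ lies in a unique cone, whose stabilizer is $E(r)=\langle r\rangle\le K$ for some $r\in\mathcal R$. Some $\sigma(g)$ is not in $K$, and then every path from $y$ to $\sigma(g)y$ meets $Z$. Using \eqref{cone}, we obtain
\begin{equation}\label{small}
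\dot d(z,\sigma(g)z)<3L,\qquad d(z,\sigma(g)z)\le M/\lambda\qquad(g\in F).
\end{equation}
If $g,h,gh\in F$, then $\sigma(gh)^{-1}\sigma(g)\sigma(h)$ lies in $K$ and moves $z$ by less than $9L<\rho/5$ in $\dot Z$. It is trivial by Theorem \ref{SC}(b).

(b) A finite subgroup $F\le\bar G$ has $\disp(F)<L$ by (H4), so it embeds in $G$ by (a). Hence $\bar G$ is torsion-free. The commutator $[x_1,x_2]$ moves $o$ by at most $4<\rho/5$, so it survives in $\bar G$. Condition (A1) holds because $\lambda\le1$ and $\rho+2\rho\lambda\le2\rho$.

To check (A2), let $F$ consist of two non-trivial elements moving two points at distance $A$ by less than $L$. Choose preimages $y,y'\in\dot Z$ of these points with $\dot d(y,y')<A+L$. The proof of (a), applied to $y$ and to $y'$, gives $(z,\sigma)$ and $(z',\sigma')$ satisfying \eqref{small}, with
$$A-2L\le\dot d(z,z')<A+3L .$$
For $g\in F$, the element $\sigma(g)^{-1}\sigma'(g)\in K$ moves $z$ by less than $2A+12L\le\rho/5$ in $\dot Z$. Hence $\sigma=\sigma'$, and $\sigma(F)$ moves both $z$ and $z'$ by at most $M/\lambda$ in $Z$. Moreover,
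$$d(z,z')\ge(A-2L)/\lambda\ge30M/\lambda\ge A+14M/\lambda .$$
By Lemma \ref{long} the elements of $\sigma(F)$ commute, and so do those of $F$.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{U}]
Write $X=\{x_1,\dots,x_m\}$ with $[x_1,x_2]\ne1$. We first find an admissible action of $H$. Scale the Cayley graph of $H$ so that it is $\delta$-hyperbolic and its edges have length at most $1$, and let $o$ be the identity vertex. Suppose that non-commuting elements $g,h$ move two points by less than $L$. After a translation, these points are within $1$ of $o$ and of some vertex $fo$. The elements $g$, $h$, $f^{-1}gf$, $f^{-1}hf$ move $o$ by at most $L+2$, and by (H1) they determine $f$. So there are only finitely many possibilities for $f$, and (A2) holds with some constant $A'$ in place of $A$. Multiply the metric by a factor $\theta\in(0,1]$ with $\theta A'+14L\le A$. Then (A1) holds, and Lemma \ref{long}, applied to the previous metric with $A'$ and $s=L/\theta$, gives (A2).

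Starting from this triple and applying Lemma \ref{lift}(b) repeatedly, we obtain admissible triples $(G_i,Z_i,o_i)$ and epimorphisms
$$H=G_0\to G_1\to G_2\to\cdots,$$
with the same $n$ and $\lambda$ at every step. Let $G$ be the direct limit. It is torsion-free and $[x_1,x_2]\ne1$ in $G$, so $G$ is infinite. Fix a power of two $N>2M/\lambda$ such that no point of $Z_0$ is moved by less than $L$ by $N$ distinct elements of $H$.

Let $u,v\in G$ be non-commuting elements. By a \emph{lift of level $i$} we mean a set $S=\{1,u_i^{\pm1},v_i^{\pm1}\}$, where $u_i,v_i\in G_i$ are any preimages of $u,v$. The maps $Z_i\to Z_{i+1}$ are equivariant and $\frac12$-Lipschitz, so some lift satisfies $\disp(S^N)<L$. Choose such a lift $\bar S$ of the least possible level $i$. By the choice of $N$ we have $i>0$, since $u_0$ has infinite order.

Apply Lemma \ref{lift}(a) to $F=\bar S^N$. Since $\sigma$ respects products, $S=\sigma(\bar S)$ is a lift of level $i-1$ and $S^N=\sigma(\bar S^N)$. Together with the minimality of $i$, this gives
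$$L\le\disp(S^N)\le M/\lambda<N/2 .$$
It follows that $\disp(S)<L$. Otherwise (H4) would give $g\in S^2$ with $\ell(g)\ge1$, and $g^{N/2}\in S^N$ would move every point by at least $N/2$.

Let $q$ be the least power of two with $\disp(S^q)\ge L$. Then $2\le q\le N$ and
$$\disp(S^{2q})\le4\disp(S^{q/2})<4L .$$
By (H4) there is $a\in S^{2q}$ with $\ell(a)\ge1$. As $E(a)$ is abelian, some $b\in S$ does not commute with $a$. The pair $(a,b)$ satisfies \eqref{unit}. So, for some $t\in G_{i-1}$, the pair $(tat^{-1},tbt^{-1})$ belongs to the set $\mathcal P$ used to define $G_i$.

The relators \eqref{rel} of this pair, conjugated by $t^{-1}$, express each $t^{-1}x_jt$ in $G_i$ as a word of length at most $(m+1)^2n^3$ in $a^{\pm1},b^{\pm1}$. Since $a,b\in S^{2N}$, the required bound holds in $G$ with
$$C=2N(m+1)^2n^3 .$$
Finally, every generating set of the non-abelian group $G$ contains two non-commuting elements, so $G$ has property (U).
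\end{proof}

\begin{proof}[Proof of Corollary \ref{ut}]
We argue as in \cite{OS}. Let $H$ be a torsion-free cocompact lattice in $\mathrm{Sp}(2,1)$. It is non-elementary hyperbolic and has property (T) \cite{BHV}, so the quotient $G$ given by Theorem \ref{U} satisfies $\varkappa(G,X)>0$. Let $Y$ be a finite generating set of $G$, and choose $t$ as in property (U). For a unitary representation $\varphi$ without non-zero invariant vectors and a unit vector $\xi$, the triangle inequality gives
\begin{align*}
\varkappa(G,X)&\le\max_{x\in X}\|\varphi(x)\varphi(t)\xi-\varphi(t)\xi\|\\
&=\max_{x\in X}\|\varphi(t^{-1}xt)\xi-\xi\|\le C\max_{y\in Y}\|\varphi(y)\xi-\xi\| .
\end{align*}
Hence $\varkappa(G)\ge\varkappa(G,X)/C>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHV}
B. Bekka, P. de la Harpe, A. Valette, \emph{Kazhdan's property (T)}, New Math. Monographs 11, Cambridge Univ. Press, 2008.

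\bibitem{BF}
E. Breuillard, K. Fujiwara, \emph{On the joint spectral radius for isometries of non-positively curved spaces and uniform growth}, Ann. Inst. Fourier \textbf{71} (2021), 317--391.

\bibitem{CDP}
M. Coornaert, T. Delzant, A. Papadopoulos, \emph{G\'eom\'etrie et th\'eorie des groupes}, Lecture Notes in Math. 1441, Springer, 1990.

\bibitem{Cou}
R. Coulon, \emph{On the geometry of Burnside quotients of torsion free hyperbolic groups}, Internat. J. Algebra Comput. \textbf{24} (2014), 251--345; preprint version: \emph{Small cancellation theory and Burnside problem}, arXiv:1302.6933.

\bibitem{CFH}
R. Coulon, F. Fournier-Facio, M.-C. Ho, \emph{First-order theory of torsion-free Tarski monsters}, arXiv:2508.21244.

\bibitem{CS}
R. Coulon, M. Steenbock, \emph{Product set growth in Burnside groups}, J. \'Ec. polytech. Math. \textbf{9} (2022), 463--504.

\bibitem{DG}
T. Delzant, M. Gromov, \emph{Courbure m\'esoscopique et th\'eorie de la toute petite simplification}, J. Topol. \textbf{1} (2008), 804--836.

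\bibitem{GZ}
T. Gelander, A. \.Zuk, \emph{Dependence of Kazhdan constants on generating subsets}, Israel J. Math. \textbf{129} (2002), 93--98.

\bibitem{GH}
\'E. Ghys, P. de la Harpe (eds.), \emph{Sur les groupes hyperboliques d'apr\`es Mikhael Gromov}, Progress in Math. 83, Birkh\"auser, 1990.

\bibitem{Lub}
A. Lubotzky, \emph{Discrete groups, expanding graphs and invariant measures}, Progress in Math. 125, Birkh\"auser, 1994.

\bibitem{LY}
A. Lubotzky, J. Yao, \emph{Non uniform Kazhdan constant for linear groups}, arXiv:2608.03561.

\bibitem{Ols}
A.~Yu. Ol'shanskii, \emph{Geometry of defining relations in groups}, Kluwer, 1991.

\bibitem{Osin}
D. Osin, \emph{Kazhdan constants of hyperbolic groups}, Funct. Anal. Appl. \textbf{36} (2002), 290--297.

\bibitem{OS}
D. Osin, D. Sonkin, \emph{Uniform Kazhdan groups}, arXiv:math/0606012.

\bibitem{Sem}
Yu.~S. Semenov, \emph{Some quotient groups and rings of hyperbolic groups}, PhD thesis, Moscow State University, 1994.

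\end{thebibliography}

\end{document}
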